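\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathcal M}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\BB}{\mathcal B}
\newcommand{\Nor}{{\sf Nor}}
\newcommand{\indi}{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Hyp}{Hyp}

\title{Almost sure scaling limits of measure-valued P\'olya urn processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

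\begin{abstract}
A measure-valued P\'olya process is an urn whose contents form a measure on a Polish space of colours. Mailler and Marckert showed that a balanced urn converges in probability, after rescaling, when its companion Markov chain $(W_j)$ has a scaling limit. We show that this convergence can fail almost surely, even on $\Z$, and we find two exact thresholds for it to hold almost surely.

On $\Z^d$, no rate of convergence is needed: a bound $|W_j|^d=O(e^{j-\psi(j)\sqrt j})$ guarantees almost sure convergence if and only if $\sum_j j^{-1}\psi(j)e^{-\psi(j)^2/2}<\infty$. On a general space, convergence of the law of $W_j$ given the first $\ell(j)$ steps guarantees it if and only if $(\ell(j)-\log\log j)/\sqrt{\log\log j}\to+\infty$.

The convergence results extend to unbalanced urns having an eigenfunction bounded away from zero and infinity. For these urns we also give a necessary and sufficient condition for convergence in probability.
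\end{abstract}

\section{Introduction}

\subsection{The measure-valued P\'olya urn process}

A measure-valued P\'olya process (MVPP) is an urn scheme whose colours form a Polish space $\PP$. The model is due to Bandyopadhyay \& Thacker~\cite{BT} and Mailler \& Marckert~\cite{MM}. It is specified by a finite non-zero measure $\MM_0$ and a kernel $\RR=(\RR_x,x\in\PP)$ of finite non-negative measures. Given the past, the colour $C_{n+1}$ is drawn from $\Nor(\MM_n):=\MM_n/\MM_n(\PP)$, and
\[\MM_{n+1}=\MM_n+\RR_{C_{n+1}}.\]
The urn is \emph{balanced} if $\RR_x(\PP)=1$ for all $x$. We write $\RR^j$ for the $j$-th power of the kernel.

To rescale colours, we regard $\PP$ as a closed subset of a separable Banach space, which is always possible up to homeomorphism. Given non-zero scalars $a(j)$ and vectors $b(j)$, let $\Theta_j(\mu)$ be the image of a measure $\mu$ under $x\mapsto(x-b(j))/a(j)$. Whenever $n$ counts draws, we set
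\[k=\lfloor\log n\rfloor\qquad\text{and}\qquad \hM_n=\Theta_k(n^{-1}\MM_n).\]
Convergence of measures means weak convergence. The following is assumption (b) of the main theorem of~\cite{MM}.

\begin{Hyp}\label{h:reg}
There are measurable functions $f$ and $g$ such that, for almost every real $x$ and all integers $i_j=j+x\sqrt j+o(\sqrt j)$,
\[\frac{b(i_j)-b(j)}{a(j)}\to f(x)\qquad\text{and}\qquad\frac{a(i_j)}{a(j)}\to g(x).\]
\end{Hyp}

Given a probability measure $\gamma$, we denote by $\nu$ the law of $\Gamma g(\Lambda)+f(\Lambda)$, where $\Gamma\sim\gamma$ and $\Lambda\sim\mathcal N(0,1)$ are independent.

\begin{thm}[Mailler \& Marckert~\cite{MM}]\label{th:MM}
Suppose that the urn is balanced, that Hyp~\ref{h:reg} holds, and that $\Theta_j(\RR^j_x)\to\gamma$ for every $x$. Then $\hM_n\to\nu$ in probability.
\end{thm}

\subsection{Main ideas and results}

With finitely many colours, the convergence in Theorem~\ref{th:MM} is almost sure. We ask whether this remains true in general.

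Earlier answers concern two families of urns. For random walks on $\R^d$, almost sure convergence was proved in~\cite{MM} under exponential moments, by Janson~\cite{Jan} under a second moment, and by Blanc-Renaudie~\cite{BR} in the stable case. Without rescaling ($a=1$, $b=0$), it was proved by Bandyopadhyay, Janson \& Thacker~\cite{BJT} for uniformly ergodic countable chains, and by Mailler \& Villemonais~\cite{MV} under Lyapunov conditions which also allow unbalanced urns. As noted in~\cite{MV}, that theorem does not cover other normalisations.

We treat general chains and general normalisations. Theorem~\ref{th:weak} extends Theorem~\ref{th:MM} to a class of unbalanced urns. Theorems~\ref{th:growth} and~\ref{th:cond} show that the almost sure version of Theorem~\ref{th:MM} is false, and each gives a sharp additional condition under which it is true.

The proofs represent the urn as the conditional law, given the draws, of a hidden Markov chain. This is a spine construction in the sense of Lyons, Pemantle \& Peres~\cite{LPP}. In the balanced case it amounts to following the ancestral line of a random node in the recursive tree used in~\cite{BT,MM,MU}. The idea of transferring almost sure properties of a spine to the population comes from Harris \& Roberts~\cite{HR}. We combine it with a stochastic approximation recursion, a viewpoint taken in~\cite{MV}. Our total variation estimate has a precursor for random walks in the box counting of~\cite{BR}.

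The counterexamples use the following mechanism. The chain writes a random word. In the urn, a few words carry a large part of the mass, although the chain is unlikely to write any of them. The kernel then tests all unlikely sets of words, one after another. Each test has little effect on the law of the chain, but one of them has a large effect on the urn.

\subsection{Unbalanced urns and convergence in probability}

We replace balance by the following assumption, which balanced urns satisfy with $h=1$.

\begin{Hyp}\label{h:eig}
There is a measurable function $h$ with $0<\inf h\le\sup h<\infty$ and $\RR_x(h)=h(x)$ for all $x$.
\end{Hyp}

The case of any other eigenvalue $\lambda>0$ reduces to this one on dividing $\MM_0$ and $\RR$ by $\lambda$.

\begin{Hyp}\label{h:erg}
There is a probability measure $\gamma$ such that $\Theta_j(\RR^j_x)\to h(x)\gamma$ for all $x$.
\end{Hyp}

\begin{thm}\label{th:weak}
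Under Hyp~\ref{h:reg}--\ref{h:erg}, $\hM_n\to\nu$ in probability.
\end{thm}

{\bf The companion Markov chain -- }
Under Hyp~\ref{h:eig}, set
\[K(x,dy)=\frac{h(y)}{h(x)}\RR_x(dy),\qquad \Pi_t=e^{t(K-I)},\qquad \mu_n=\Nor(h\MM_n).\]
The companion chain $(W_j)_{j\ge0}$ has kernel $K$ and initial law $\mu_0$. For balanced urns it is the chain of~\cite{MM}.

\subsection{Almost sure convergence}

Let $\psi$ be a non-decreasing sequence, and put
\[V(j)=\exp\big(j-\psi(j)\sqrt j\big),\qquad J(\psi)=\sum_{j\ge1}\frac{\psi(j)}{j}\,e^{-\psi(j)^2/2}.\]
We assume that, for large $j$, $1\le\psi(j)\le j^{1/4}$ and $V$ is non-decreasing. Consider the following condition: for some probability measure $\rho$, some finite measurable function $r$ and some constant $\alpha$,
\begin{equation}\label{eq:D}
\RR_x(dy)=r(x,y)\rho(dy)\ \text{ for all }x,\qquad r(W_j,W_{j+1})=O\big(j^\alpha V(j)\big)\ \text{ a.s.}
\end{equation}
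In almost sure bounds, the implied constant may be random.

\begin{thm}\label{th:growth}
$(i)$ Suppose that $J(\psi)<\infty$. Under Hyp~\ref{h:reg}--\ref{h:erg} and~\eqref{eq:D}, $\hM_n\to\nu$ almost surely. On $\PP=\Z^d$, condition~\eqref{eq:D} holds as soon as $|W_j|^d=O(V(j))$ a.s.

$(ii)$ Suppose that $J(\psi)=\infty$. For every $d\ge1$ there is a balanced MVPP on $\Z^d$, satisfying Hyp~\ref{h:reg}--\ref{h:erg} and $|W_j|^d=O(V(j))$, such that $(\hM_n)$ is almost surely not tight.
\end{thm}

For example, the bound $|W_j|^d=O(\exp(j-\sqrt{\theta j\log\log j}))$ suffices when $\theta>2$, and does not suffice when $\theta=2$.

For kernels without densities we strengthen Hyp~\ref{h:erg} instead. Let $\ell$ be a non-decreasing sequence of integers with $0\le\ell(j)\le j$.

\begin{df}
The urn is {\bf $\ell$-ergodic} if, for some probability measure $\gamma$, almost surely
\[\Theta_j\big(\RR^{\,j-\ell(j)}_{W_{\ell(j)}}\big)\big/h(W_{\ell(j)})\to\gamma.\]
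\end{df}

For a balanced urn, this says that the law of $(W_j-b(j))/a(j)$ given $W_0,\dots,W_{\ell(j)}$ converges a.s.\ to $\gamma$.

\begin{thm}\label{th:cond}
$(i)$ Suppose that
\begin{equation}\label{eq:L}
\frac{\ell(j)-\log\log j}{\sqrt{\log\log j}}\to+\infty.
\end{equation}
Then $\hM_n\to\nu$ almost surely for every $\ell$-ergodic MVPP satisfying Hyp~\ref{h:reg} and~\ref{h:eig}.

$(ii)$ Suppose that~\eqref{eq:L} fails. There is a balanced $\ell$-ergodic MVPP on a closed discrete subset of $\R$, satisfying Hyp~\ref{h:reg}--\ref{h:erg} with $\nu=\mathcal N(0,1)$, such that $(\hM_n)$ is almost surely not tight.
\end{thm}

Theorems~\ref{th:weak} and~\ref{th:growth}$(i)$ follow from an exact criterion. It requires neither Hyp~\ref{h:reg} nor Hyp~\ref{h:erg}, and it applies to non-affine rescalings as well.

\begin{prop}\label{pr:crit}
Assume Hyp~\ref{h:eig}. Let $(F_k)$ be uniformly bounded measurable functions on $\PP$, let $G_k=\Pi_kF_k$, and let $z\in\R$. Consider the statements
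\begin{itemize}
\item[\rm(A)] $\mu_n(F_{\lfloor\log n\rfloor})\to z$ as $n\to\infty$;
\item[\rm(B)] for every fixed $j$, $G_k(W_j)\to z$ as $k\to\infty$.
\end{itemize}
For convergence in probability, {\rm(A)} and {\rm(B)} are equivalent. For almost sure convergence, {\rm(A)} implies {\rm(B)}, and the converse holds under~\eqref{eq:D} when $J(\psi)<\infty$.
\end{prop}

\subsection{Examples and open problems}

\subsubsection{Examples}

{\bf Lattice chains -- }
Taking $\psi(j)=j^{1/4}$, we see that Theorem~\ref{th:MM} holds almost surely for every chain on a subset of $\Z^d$ with $\limsup j^{-1}\log|W_j|<1/d$ a.s. This covers all chains with bounded jumps. One example is simple random walk on almost every realisation of the infinite supercritical percolation cluster, for which Hyp~\ref{h:erg} follows from the quenched invariance principle (see Berger \& Biskup~\cite{BB}).

\medskip
{\bf Periodic unbalanced urns -- }
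Let $\RR$ be a non-negative matrix on $\Z^d$ with finite range, invariant under translations by $q\Z^d$. Suppose that its reduction modulo $q$ is primitive, with Perron eigenvalue normalised to $1$. The Perron eigenvector gives a periodic function $h$. The central limit theorem for additive processes over a finite Markov chain gives Hyp~\ref{h:erg}, for a suitable multiple of $h$, with $a(j)=\sqrt j$ and $b(j)$ linear. By Theorem~\ref{th:growth}, the rescaled urn converges a.s.\ to a Gaussian law.

\medskip
{\bf Random walks -- }
Let $\RR_x$ be the law of $x+\xi$, with $\E\log^+\|\xi\|<\infty$. Assume Hyp~\ref{h:reg} and~\ref{h:erg}, with $|a(j)|\ge(\log j)^\delta$ eventually for some $\delta>0$. For $\ell(j)\sim2\log\log j$ we have $\log^+\|W_{\ell(j)}\|=o(\ell(j))$, so $W_{\ell(j)}/a(j)\to0$ a.s. Since the increments are independent, the urn is $\ell$-ergodic. Theorem~\ref{th:cond} thus recovers the random walk results of~\cite{MM,Jan,BR} for the present model.

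\subsubsection{Open problems}

Our two thresholds are sharp over the classes of urns considered. We do not claim that they are necessary for an individual urn, and we have no exact criterion for almost sure convergence outside the range of Proposition~\ref{pr:crit}. It would also be interesting to allow unbounded eigenfunctions, as~\cite{MV} does in the absence of rescaling.

\subsection{Plan of the paper}

Section~\ref{s:hidden} introduces the hidden chain and the basic estimates. Theorems~\ref{th:weak}, \ref{th:growth} and~\ref{th:cond} are proved in Sections~\ref{s:weak}, \ref{s:growth} and~\ref{s:cond}. Proposition~\ref{pr:crit} is proved in Sections~\ref{s:crit} and~\ref{s:conv}.

\section{The hidden companion chain}\label{s:hidden}

In this section only Hyp~\ref{h:eig} is assumed. We write $\|\cdot\|$ for the total variation norm and for the corresponding norm on kernels. The letter $c$ denotes deterministic constants, which may change from line to line. Set $T_n=\MM_n(\PP)$ and $H_n=\MM_n(h)$. Then
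\begin{equation}\label{eq:step}
H_{n+1}=H_n+h(C_{n+1}),\qquad H_{n+1}\mu_{n+1}=H_n\mu_n+h(C_{n+1})K(C_{n+1},\cdot).
\end{equation}
In particular, $H_n$ and $T_n$ lie between $(n+1)/c$ and $c(n+1)$. Put $p_n=1/(1+T_n)$.

We often use \emph{Hunt's lemma} (see~\cite[Theorem~2]{BD}): if $(Z_q)$ is uniformly bounded, $Z_q\to Z$ a.s., and $(\mathcal H_q)$ is a filtration, then $\E[Z_q\mid\mathcal H_q]\to\E[Z\mid\mathcal H_\infty]$ a.s.

\subsection{Coupling the urn with the chain}

Let $(N_t)$ be a Poisson process of rate $1$, independent of $W$, with jump times $\sigma_0<\sigma_1<\cdots$. We run an urn in continuous time, starting from $\MM_0$, with two kinds of draws.
\begin{itemize}
\item At time $\sigma_j$, the colour $W_j$ is drawn.
\item When the composition is $\MM$, an ordinary draw of a colour in $dx$ occurs at rate $\MM(dx)$.
\end{itemize}
In both cases, drawing $x$ adds $\RR_x$ to the urn. Let $t_n$ and $C_n$ be the time and colour of the $n$-th draw, with $t_0=0$, and let $\MM_n$ be the resulting composition. Set $D_n=N_{t_n}$ and $Y_n=W_{D_n}$. Let $\tau_j$ be the index of the draw made at time $\sigma_j$, so that $C_{\tau_j}=W_j$.

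Let $\FF_n=\sigma(C_1,\dots,C_n)$, and let $\GG_n$ record the whole history up to $t_n$, including $W_0,\dots,W_{D_n}$. Given $\GG_n$, the sequence $(W_{D_n+i})_{i\ge0}$ is a Markov chain with kernel $K$, and $t_{n+1}-t_n$ is exponential with mean $p_n$. With probability $p_n$, we have $C_{n+1}=Y_n$ and $Y_{n+1}\sim K(Y_n,\cdot)$. Otherwise $C_{n+1}\sim\Nor(\MM_n)$ and $Y_{n+1}=Y_n$.

\begin{lem}\label{l:coupling}
$(i)$ The conditional law of $Y_n$ given $\FF_n$ is $\mu_n$.

$(ii)$ The law of $(C_n)_{n\ge1}$ is equivalent to its law in the MVPP. The two laws are equal if the urn is balanced and $h=1$.

$(iii)$ Almost surely,
\[\sum_{i<n}p_i=\log n+O(1),\qquad \log\tau_j=\sigma_j+O(1),\qquad D_n=\log n+o\big((\log n)^{2/3}\big).\]
\end{lem}

\begin{proof}
$(i)$ This holds for $n=0$. If it holds for $n$, the law of $(C_{n+1},Y_{n+1})$ given $\FF_n$ is
\begin{equation}\label{eq:joint}
p_n\big[\mu_n(dx)K(x,dy)+\MM_n(dx)\mu_n(dy)\big]=\frac{p_n}{H_n}\,\MM_n(dx)\,h(y)(\MM_n+\RR_x)(dy).
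\end{equation}
Conditioning on $x$ gives the claim for $n+1$.

$(ii)$ By~\eqref{eq:joint}, the law of $C_{n+1}$ given $\FF_n$ has density $(1-p_n)(1+h(x)/H_n)$ with respect to $\Nor(\MM_n)$. This density equals $1$ when $h=1$. In general, both it and its inverse are within $c/(n+1)$ of $1$. Each of the two likelihood ratio martingales therefore has second moment at most $\prod_n(1+c/(n+1)^2)<\infty$, and the laws are equivalent.

$(iii)$ The density just computed gives
\begin{equation}\label{eq:meanh}
\E[h(C_{n+1})\mid\FF_n]=H_n/T_n+O(1/n).
\end{equation}
Hence $\log H_{n+1}-\log H_n$ is $O(1/n)$ and has conditional mean $p_n+O(n^{-2})$. By the convergence of $L^2$-bounded martingales, $\log H_n-\sum_{i<n}p_i$ converges a.s. So does $t_n-\sum_{i<n}p_i$, whose increments are centred with conditional variance $p_n^2$. This gives the first estimate and $t_n=\log n+O(1)$. The other two follow from $t_{\tau_j}=\sigma_j$ and $N_t=t+o(t^{2/3})$.
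\end{proof}

Equivalent laws have the same almost sure limits and the same limits in probability. \emph{From now on we therefore work with this construction.}

\subsection{Auxiliary estimates}

We have $\Pi_t=\sum_i\P(N_t=i)K^i$, and hence
\begin{equation}\label{eq:shift}
\|(K-I)\Pi_t\|\le\sum_i|\P(N_t=i-1)-\P(N_t=i)|=\E|N_t/t-1|\le t^{-1/2}.
\end{equation}
Fix uniformly bounded measurable functions $F_k$, and let $G_k=\Pi_kF_k$. By~\eqref{eq:shift},
\begin{equation}\label{eq:harm}
\sup|K^iG_k-G_k|\le c\,i/\sqrt k.
\end{equation}

Let $A_n=(1-p_n)I+p_nK$ and $P_{m,n}=A_m\cdots A_{n-1}$, with $P_{n,n}=I$. Since $\|A_i-\Pi_{p_i}\|\le cp_i^2$, we have $\|P_{m,n}-\Pi_t\|\le c/m$ for $t=\sum_{i=m}^{n-1}p_i$. If $1\le m\le k$, Lemma~\ref{l:coupling}$(iii)$ gives $t=k+O(\log k)$. Integrating~\eqref{eq:shift} between $t$ and $k$, we get, almost surely and uniformly in $1\le m\le k$,
\begin{equation}\label{eq:poi}
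\|P_{m,n}-\Pi_k\|\le c/m+O(\log k/\sqrt k).
\end{equation}

By Lemma~\ref{l:coupling}$(i)$, $\E[\mu_{n+1}\mid\FF_n]$ is the law of $Y_{n+1}$ given $\FF_n$, which is $\mu_nA_n$. So the signed measures $\Delta_{n+1}=\mu_{n+1}-\mu_nA_n$ are martingale differences, and $\|\Delta_n\|\le c/n$ by~\eqref{eq:step}. Put $S_j=\sum_{i>j}\Delta_i$; this series converges a.s.\ when applied to any fixed bounded function. Telescoping and then summing by parts gives
\begin{equation}\label{eq:abel}
\mu_n-\mu_mP_{m,n}=\sum_{j=m+1}^n\Delta_jP_{j,n}
=S_mP_{m,n}-S_n+\sum_{j=m}^{n-1}p_jS_j(I-K)P_{j+1,n}.
\end{equation}

The next lemma shows that slightly more than $\log\log n$ draws determine $\mu_n(F_k)$.

\begin{lem}\label{l:early}
Let $m=m(k)\le k$ be deterministic integers with $m/\log k\to\infty$. Then $\mu_n(F_k)-\mu_m(G_k)\to0$ a.s.\ as $n\to\infty$.
\end{lem}

\begin{proof}
Azuma's inequality gives $\P(|S_j(K^iF_k)|>u)\le2e^{-u^2j/c}$. By the Borel--Cantelli lemma, there is an a.s.\ finite $\Xi$ such that
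\[|S_j(K^iF_k)|\le\Xi\sqrt{\log(i+j+k)/j}\qquad\text{for all }i\ge0\text{ and }j,k\ge1.\]
Let $Q$ be one of the kernels $P_{l,n}$ or $KP_{l,n}$, with $l\le n$. It is a finite convex combination of powers of $K$, with mean exponent at most $1+\sum_{i<n}p_i\le ck$. Jensen's inequality, applied to each realisation of the weights, gives
\[|S_j(QF_k)|\le\Xi\sqrt{\log(j+ck)/j}.\]
Insert this in~\eqref{eq:abel}, and use $p_j\le c/j$, $m\le k$ and $n\ge e^k$. For large $k$ we obtain
\[|\mu_n(F_k)-\mu_m(P_{m,n}F_k)|\le c\,\Xi\sqrt{(\log k)/m}.\]
The lemma now follows from~\eqref{eq:poi}.
\end{proof}

\section{Proof of Theorem~\ref{th:weak}}\label{s:weak}

\subsection{The criterion}\label{s:crit}

We prove all of Proposition~\ref{pr:crit} except the almost sure converse. For $m\le k$,
\begin{equation}\label{eq:mart}
\mu_k(G_k)-\mu_m(G_k)=\sum_{j=m+1}^k\Delta_j(G_k)+\sum_{j=m}^{k-1}p_j\,\mu_j(KG_k-G_k).
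\end{equation}
The first sum is centred given $\FF_m$ and has second moment at most $c/(m+1)$. By~\eqref{eq:harm}, the second sum is at most $c\log k/\sqrt k$ in absolute value. Moreover, $\mu_n(F_k)-\mu_k(G_k)\to0$ a.s.\ by Lemma~\ref{l:early}.

Suppose that (B) holds in probability. Since $Y_m$ is one of $W_0,\dots,W_m$, we have $\mu_m(G_k)=\E[G_k(Y_m)\mid\FF_m]\to z$ in $L^1$ for each fixed $m$. Letting $k\to\infty$ and then $m\to\infty$ in~\eqref{eq:mart} gives (A) in probability.

Now suppose that (A) holds in one of the two modes. All limits in this paragraph are in that mode. We have $\mu_k(G_k)\to z$. Conditioning~\eqref{eq:mart} on $\FF_m$ and using dominated convergence gives $\mu_m(G_k)\to z$ for every $m$. By~\eqref{eq:step} and~\eqref{eq:harm}, it follows that $G_k(C_m)\to z$ for every $m\ge1$. Given the whole chain $W$, the event $\{\tau_j=j+1\}$ has probability bounded below by a positive constant depending on $j$. On this event $C_{j+1}=W_j$. Hence $G_k(W_j)\to z$, which is (B).

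\subsection{From test functions to measures}

For a bounded continuous function $\varphi$, set
\begin{equation}\label{eq:F}
\varphi_k(x)=\varphi\Big(\frac{x-b(k)}{a(k)}\Big),\qquad F_k=\varphi_k/h.
\end{equation}
Then $K^jF_k(x)=\RR^j_x(\varphi_k)/h(x)$. The first part of the next lemma is the computation by which $\nu$ is identified in~\cite{MM}.

\begin{lem}\label{l:meas}
Assume Hyp~\ref{h:reg} and~\ref{h:eig}.

$(i)$ If $(\eta_j)$ are finite measures with $\Theta_j(\eta_j)\to\gamma$, then $\sum_j\P(N_k=j)\,\eta_j(\varphi_k)\to\nu(\varphi)$.

$(ii)$ If $\mu_n(F_k)\to\nu(\varphi)$ for each $\varphi$, in probability or almost surely, then $\hM_n\to\nu$ in the same sense.
\end{lem}

\begin{proof}
$(i)$ By the central limit theorem and Skorokhod's representation, there are variables $i_k$, distributed as $N_k$, with $i_k=k+\Lambda\sqrt k+o(\sqrt k)$ a.s. By Hyp~\ref{h:reg} and the extended continuous mapping theorem, almost surely
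\[\eta_{i_k}(\varphi_k)=\int\varphi\Big(\frac{a(i_k)}{a(k)}y+\frac{b(i_k)-b(k)}{a(k)}\Big)\Theta_{i_k}(\eta_{i_k})(dy)\to\int\varphi\big(g(\Lambda)y+f(\Lambda)\big)\gamma(dy).\]
The masses of the $\eta_j$ are bounded, so we may take expectations.

$(ii)$ We have $\hM_n(\varphi)=(H_n/n)\mu_n(F_k)$. The case $\varphi=1$ gives $T_n/H_n\to1$. The ratios $H_n/T_n$ are bounded, so~\eqref{eq:meanh} and the strong law for bounded martingale differences give $H_n/n\to1$ in the same sense. Thus $\hM_n(\varphi)\to\nu(\varphi)$. To conclude, recall that weak convergence is determined by a countable family of functions $\varphi$.
\end{proof}

Under Hyp~\ref{h:erg}, part $(i)$ with $\eta_j=\RR^j_x/h(x)$ gives
\begin{equation}\label{eq:pointwise}
G_k(x)\to\nu(\varphi)\qquad\text{for every }x\in\PP.
\end{equation}
So (B) holds, and Theorem~\ref{th:weak} follows from Section~\ref{s:crit} and part $(ii)$.\qed

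\section{Proof of Theorem~\ref{th:growth}}\label{s:growth}

\subsection{Preliminary lemma}

We use the Kolmogorov--Erd\H os--Feller test~\cite{Feller,Bai}. Let $(X_i)$ be i.i.d., centred, with variance $1$ and a finite third absolute moment. Let $\phi$ be eventually positive and non-decreasing. Then the probability that $X_1+\dots+X_j>\phi(j)\sqrt j$ infinitely often is $0$ if $J(\phi)<\infty$, and is $1$ otherwise.

\begin{lem}\label{l:test}
If $J(\psi)<\infty$, then a.s.\ $\tau_j\ge V(j)\exp(j^{1/5})$ for all large $j$. If $J(\psi)=\infty$, then a.s.\ $\tau_j\le V(j)\exp(-j^{1/5})$ for infinitely many $j$.
\end{lem}

\begin{proof}
Apply the test to the random walk $j-(\sigma_j-\sigma_0)$. In the first case $\psi\to\infty$, and we take $\phi=\psi-1/\psi$. In the second case we take $\phi=\psi+1/\psi$. In both cases $\phi$ is eventually non-decreasing, and the terms of $J(\phi)$ and $J(\psi)$ are eventually comparable. The claims follow from $\sqrt j/\psi(j)\ge j^{1/4}$ and $\log\tau_j=\sigma_j+O(1)$.
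\end{proof}

\subsection{The convergent case}\label{s:conv}

\begin{prop}\label{pr:TV}
Assume Hyp~\ref{h:eig}, condition~\eqref{eq:D} and $J(\psi)<\infty$. Then, almost surely,
\[\lim_{m\to\infty}\ \sup_{n\ge m}\|\mu_n-\mu_mP_{m,n}\|=0.\]
\end{prop}

\begin{proof}
Replace $\rho$ by $(\rho+\mu_0)/2$, and let $r$ now denote the density of $K$. These changes multiply $r$ by a bounded factor, so the growth bound in~\eqref{eq:D} is preserved. Let $r_0$ be the density of $\mu_0$.

\emph{Truncation.} The sequence $L_n=(n+60)/\log^4(n+60)$ is increasing. For $M>0$ and $n\le\infty$, define
\[E_n=\{r_0(W_0)\le ML_0\}\cap\{r(W_j,W_{j+1})\le ML_{\tau_j}\text{ for all $j$ with }\tau_j\le n\}.\]
By~\eqref{eq:D}, Lemma~\ref{l:test} and $\log\tau_j\sim j$, we have $r(W_j,W_{j+1})=O(L_{\tau_j})$ a.s. Therefore $\P(E_\infty)\to1$ as $M\to\infty$. Fix $M$, and set
\[K_n(x,dy)=\indi_{r(x,y)\le ML_n}K(x,dy),\qquad \mu'_n=\P(Y_n\in\cdot\,,\,E_n\mid\FF_n)\le\mu_n.\]
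On $E_{n+1}$, the pair $(C_{n+1},Y_{n+1})$ has, given $\FF_n$, the sub-probability law
\[p_n\big[\mu'_n(dx)K_{n+1}(x,dy)+\MM_n(dx)\mu'_n(dy)\big].\]
Write $\theta_n=d\mu'_n/d\mu_n\in[0,1]$. Dividing by the law of $C_{n+1}$ given by~\eqref{eq:joint}, we get
\begin{equation}\label{eq:killed}
H_{n+1}\mu'_{n+1}=H_n\mu'_n+h(C_{n+1})\,\theta_n(C_{n+1})\,K_{n+1}(C_{n+1},\cdot).
\end{equation}
Integrating over $x$ instead gives $\E[\mu'_{n+1}\mid\FF_n]=\mu'_nA'_n$, where $A'_n=(1-p_n)I+p_nK_{n+1}$.

\emph{An estimate in $L^2(\rho)$.} We identify measures with their densities, and write $\|\cdot\|_2$ for the norm of $L^2(\rho)$, which dominates $\|\cdot\|$. By~\eqref{eq:killed} and induction, the density of $\mu'_n$ is at most $ML_n$. So each of $\mu'_n$, $\mu'_nK_{n+1}$ and $K_{n+1}(x,\cdot)$ has mass at most $1$ and density at most $ML_{n+1}$, and hence squared $L^2$ norm at most $ML_{n+1}$. The martingale difference $\Delta'_{n+1}=\mu'_{n+1}-\mu'_nA'_n$ is a combination of these three measures, with coefficients bounded by $c/(n+1)$. Thus
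\[\|\Delta'_n\|_2^2\le cML_n/n^2.\]
This bound is summable, so $\sum\Delta'_n$ converges a.s.\ in the Hilbert space $L^2(\rho)$. By orthogonality, the tails $S'_j=\sum_{i>j}\Delta'_i$ satisfy $\E\|S'_j\|_2^2=O(\log^{-3}j)$. Hence, almost surely, $\|S'_j\|\to0$ and $\sum_j\|S'_j\|/j<\infty$.

Let $P'_{m,n}=A'_m\cdots A'_{n-1}$. Identity~\eqref{eq:abel} holds for the primed quantities, with $K_{j+1}$ in place of $K$. Sub-Markov kernels contract total variation, so
\[\varepsilon_m:=\sup_{n\ge m}\|\mu'_n-\mu'_mP'_{m,n}\|\le2\sup_{j\ge m}\|S'_j\|+2\sum_{j\ge m}p_j\|S'_j\|\to0\quad\text{a.s.}\]

\emph{Removing the truncation.} We have $\mu'_n\le\mu_n$ and $\mu'_mP'_{m,n}\le\mu_mP_{m,n}$, and both right-hand sides are probability measures. Comparing masses gives
\[\|\mu_n-\mu_mP_{m,n}\|\le2\big(1-\mu'_n(\PP)\big)+2\varepsilon_m\le2\,\P(E_\infty^c\mid\FF_n)+2\varepsilon_m.\]
Consequently $\limsup_m\sup_{n\ge m}\|\mu_n-\mu_mP_{m,n}\|\le2\,\P(E^c_\infty\mid\FF_\infty)$. The left-hand side does not depend on $M$, and the expectation of the right-hand side tends to $0$ as $M\to\infty$.
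\end{proof}

Suppose that (B) holds almost surely. For each fixed $m$, $\mu_m(G_k)=\E[G_k(Y_m)\mid\FF_m]\to z$ a.s. By~\eqref{eq:poi},
\[\limsup_n|\mu_n(F_k)-z|\le c\sup_{n\ge m}\|\mu_n-\mu_mP_{m,n}\|+c/m.\]
Letting $m\to\infty$ gives (A) almost surely, which completes the proof of Proposition~\ref{pr:crit}. Together with~\eqref{eq:pointwise} and Lemma~\ref{l:meas}$(ii)$, this proves the convergence in Theorem~\ref{th:growth}$(i)$.

On $\Z^d$, take $\rho(\{y\})$ proportional to $(2+|y|)^{-d}\log^{-2}(2+|y|)$. The masses $\RR_x(\PP)$ are bounded, so $r(x,y)\le c/\rho(\{y\})$. Since $V(j+1)\le eV(j)$ for large $j$, the bound $|W_j|^d=O(V(j))$ gives~\eqref{eq:D} with $\alpha=2$.\qed

\subsection{The divergent case}

Assume that $J(\psi)=\infty$. Our urn will be balanced with $\MM_0(\PP)=1$. Then $p_n=1/(n+2)$, so the law of $(\tau_j)$ does not depend on the kernel, and we may use it to design the kernel.

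\medskip
{\bf The parameters -- }
Let $\beta(j)=\lfloor\log_2(V(j)/\log^2V(j))\rfloor$, so that $2^{\beta(j)}$ is of order $V(j)/j^2$. Choose $s_1\ge2$ such that, on $[s_1,\infty)$, $\beta$ is non-decreasing and $2^{\beta(j)}\ge j$. Given $s_i$, Lemma~\ref{l:test} allows us to choose $s'_i\ge s_i$ such that the event
\[U_i=\{\tau_j\le2^{\beta(j)}/j^2\text{ for some }j\in[s_i,s'_i]\}\]
has probability at least $1-2^{-i}$. We then put
\[s_{i+1}=\max\big(3s'_i,\ 2^{\beta(s'_1)+\dots+\beta(s'_i)}\big).\]
We call $[s_i,s_{i+1})$ the $i$-th \emph{epoch}.

A set $A\subset\{0,1\}^{\beta(s'_i)}$ is \emph{$i$-small} if it contains at most a proportion $1/i$ of all words. Singletons are $i$-small. Number the pairs $(i,A)$, with $A$ an $i$-small set, by $2,3,\dots$ in order of increasing $i$. Write $\langle i,A\rangle$ for the number given to $(i,A)$. Then $\langle i,A\rangle>i$.

\medskip
{\bf The chain -- }
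A state consists of a generation, which starts at $0$ and increases by one at each step, and of all the bits written so far. In each epoch the chain is either active or inactive.
\begin{itemize}
\item If it is active in epoch $i$, it writes independent fair bits, in such a way that at generation $j\in[s_i,s'_i]$ it has written $\beta(j)$ bits in this epoch. The completed word is denoted by $w_i$. No other bits are written.
\item It is active in epoch $1$. It is active in epoch $\langle i,A\rangle$ if and only if it was active in epoch $i$ and $w_i\in A$.
\end{itemize}
We keep only the states that can be reached. A state is \emph{bad} if it is active in its current epoch, and \emph{good} otherwise. Let $\BB$ be the set of bad states.

There are at most $s_i$ possible histories before epoch $i$. So generation $j$ has at most $\max(1,j)$ good states. We place them at distinct points $ye_1\in\Z^d$ with $j^2\le y<(j+1)^2$, where $e_1$ is the first basis vector. The number of bad states of generation at most $j$ is at most $j^22^{\beta(j)}=O(V(j))$. We list the bad states by increasing generation, and place them at the points with negative first coordinate, listed by increasing norm. At unused points $x$ we set $\RR_x=\delta_0$. With $\MM_0=\delta_0$, we have $|W_j|^d=O(j^{2d}+V(j))=O(V(j))$.

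Start the chain from any state. If $s_i$ exceeds its initial generation, it is active in epoch $\langle i,A\rangle$ with probability at most $1/i$. Each $i$ occurs in only finitely many pairs, so the probability of being bad after $j$ steps tends to $0$. When the chain is good after $j$ steps, it is at $(j^2+O(j))e_1$. Hence Hyp~\ref{h:reg}--\ref{h:erg} hold with
\[a(j)=(j+1)^{3/2},\quad b(j)=j^2e_1,\quad\gamma=\delta_0,\quad f(x)=2xe_1,\quad g=1.\]

\medskip
{\bf Failure of tightness -- }
For each $j\in[s_i,s'_i]$, consider the bad colours of generation $j$ among the draws $C_n$ with $n\le2^{\beta(j)}/j^2$. Each has written $\beta(j)$ bits in epoch $i$. Let $\mathcal A_i$ be the set of all words of length $\beta(s'_i)$ that extend one of these strings, for some $j$. This set contains a proportion at most $\sum_{j\ge s_i}j^{-2}\le1/i$ of all words, so it is $i$-small. It is $\FF_{s_{i+1}}$-measurable.

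Recall that $C_{\tau_j}=W_j$. If $U_i$ occurs and the hidden chain $W$ is active in epoch $i$, then its word $w_i$ belongs to $\mathcal A_i$. In that case $W$ is also active in epoch $\langle i,\mathcal A_i\rangle$.

Let $B_i$ be the event that $W$ is active in epoch $i$ and that $U_{i'}$ occurs for all $i'\ge i$. Fix $i$, and define
\[i_1=i,\qquad i_{q+1}=\langle i_q,\mathcal A_{i_q}\rangle,\qquad n_q=\lceil\exp(2s_{i_q})\rceil.\]
Since $\{i_q=i'\}\in\FF_{s_{i'}}$, the $n_q$ form a strictly increasing sequence of $(\FF_n)$-stopping times. On $B_i$, the chain $W$ is active in every epoch $i_q$. Moreover $D_{n_q}\sim2s_{i_q}$ a.s., so $D_{n_q}$ belongs to epoch $i_q$ for large $q$. Thus, almost surely on $B_i$, $Y_{n_q}\in\BB$ for all large $q$. Lemma~\ref{l:coupling}$(i)$ and Hunt's lemma give
\[\limsup_n\mu_n(\BB)\ge\liminf_q\P(Y_{n_q}\in\BB\mid\FF_{n_q})\ge\P(B_i\mid\FF_\infty).\]

If $W$ is active in epoch $i$, it is also active in epoch $\langle i,\{w_i\}\rangle$. So it is active in infinitely many epochs. By the Borel--Cantelli lemma, all but finitely many of the $U_i$ occur. Therefore $\P(\bigcup_iB_i)=1$, and almost surely $\P(B_i\mid\FF_\infty)>0$ for some $i$. We conclude that $\limsup_n\mu_n(\BB)>0$ a.s.

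After rescaling, every bad colour has first coordinate at most $-k^2/(k+1)^{3/2}$, which tends to $-\infty$. Hence $(\hM_n)$ is almost surely not tight.\qed

\section{Proof of Theorem~\ref{th:cond}}\label{s:cond}

\subsection{Preliminary lemma}

We say that \emph{colours record their generation} if there is a measurable function $\mathrm{gen}$ with $\mathrm{gen}(W_j)=j$ a.s.\ for all $j$. This can always be arranged: use the colour space $\PP\times\{0,1,\dots\}$, the initial measure $\MM_0\otimes\delta_0$ and the replacement measures $\RR_x\otimes\delta_{j+1}$ at $(x,j)$. Hyp~\ref{h:eig} is preserved, and the first marginal of this urn is the original MVPP.

For balanced urns, the next lemma is the almost sure convergence of the profile of the random recursive tree~\cite{MM,Jan}.

\begin{lem}\label{l:depth}
Assume Hyp~\ref{h:eig} and that colours record their generation. For every real $u$,
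\[\P\big(D_n>k+u\sqrt k\mid\FF_n\big)\to\P(\Lambda>u)\quad\text{a.s.}\]
\end{lem}

\begin{proof}
The left-hand side is $\mu_n(F_k)$ with $F_k=\indi\{\mathrm{gen}>k+u\sqrt k\}$. By Lemma~\ref{l:early} with $m=k$, it equals $\E[G_k(Y_k)\mid\FF_k]+o(1)$ a.s. Now $G_k(Y_k)$ is the value of $\P(N_k>k+u\sqrt k-i)$ at $i=D_k$. Since $D_k=O(\log k)$, it tends a.s.\ to $\P(\Lambda>u)$. Hunt's lemma concludes the proof.
\end{proof}

\subsection{Sufficiency of~\eqref{eq:L}}

We may assume that colours record their generation. Take $F_k$ as in~\eqref{eq:F}, and let $\WW_j=\sigma(W_0,\dots,W_j)$. By $\ell$-ergodicity and Lemma~\ref{l:meas}$(i)$,
\[Z_k:=\sum_j\P(N_k=j)\,\E[F_k(W_j)\mid\WW_{\ell(j)}]\to\nu(\varphi)\quad\text{a.s.}\]
Put $l=l(k)=\min(\lfloor k^{1/4}\rfloor,\ell(\lceil k/2\rceil))$. This sequence is non-decreasing and still satisfies~\eqref{eq:L}. We have $\ell(j)\ge l$ for $j\ge k/2$, and $\P(N_k<k/2)\to0$. Hence
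\[\E[Z_k\mid\WW_l]=\sum_{j\ge k/2}\P(N_k=j)\,K^{j-l}F_k(W_l)+o(1)=G_k(W_l)+o(1).\]
The last step holds because, by~\eqref{eq:shift}, the laws of $N_k-l$ and $N_k$ differ by at most $l/\sqrt k$. By Hunt's lemma,
\begin{equation}\label{eq:Gl}
G_k(W_{l(k)})\to\nu(\varphi)\quad\text{a.s.}
\end{equation}

Let $m=\lceil\log k\,\log\log k\rceil$. Then $\log m=\log\log k+O(\log\log\log k)$, so~\eqref{eq:L} gives $(l-\log m)/\sqrt{\log m}\to+\infty$. Lemma~\ref{l:depth}, with $u$ arbitrarily large, shows that $\P(D_m>l\mid\FF_m)\to0$ a.s.

On $\{D_m\le l\}$ we have $\E[G_k(W_l)\mid\GG_m]=K^{l-D_m}G_k(Y_m)$. By~\eqref{eq:harm}, this is within $c\,l/\sqrt k$ of $G_k(Y_m)$. Conditioning on $\FF_m$, we get
\[\big|\mu_m(G_k)-\E[G_k(W_l)\mid\FF_m]\big|\le c\,l/\sqrt k+c\,\P(D_m>l\mid\FF_m)\to0\quad\text{a.s.}\]
By~\eqref{eq:Gl} and Hunt's lemma, $\mu_m(G_k)\to\nu(\varphi)$ a.s. Lemmas~\ref{l:early} and~\ref{l:meas}$(ii)$ complete the proof of $(i)$.\qed

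\subsection{Necessity of~\eqref{eq:L}}

{\bf The parameters -- }
If~\eqref{eq:L} fails, there are $u>1$ and infinitely many integers $s$ with
\[\ell(s)\le\log\log s+(u-1)\sqrt{\log\log s}.\]
We choose a rapidly increasing sequence $(s_i)$ of such integers, and set
\[q_i=\lfloor\tfrac14\log s_i\rfloor,\qquad m_i=\lfloor q_i/\log q_i\rfloor,\qquad\kappa_i=\lfloor\log m_i\rfloor,\qquad j_i=\lfloor\kappa_i+u\sqrt{\kappa_i}\rfloor.\]
Then $j_i=\log\log s_i+(u+o(1))\sqrt{\log\log s_i}$. We may therefore assume that $(m_i)$ is increasing and that
\[\ell(s_i)<j_i<s_i/2,\qquad s_i<j_{i+1},\qquad\sum_i1/m_i<\infty.\]
There are at most $2^{q_i}\le s_i^{1/4}$ sets $A\subset\{1,\dots,q_i\}$ with $|A|\le m_i$. If $s_1$ is large, we can assign to these sets pairwise disjoint intervals with integer centres,
\[I_{i,A}=[k_{i,A}-s_i^{2/3},\,k_{i,A}+s_i^{2/3}]\subset[s_i/2,s_i].\]

\medskip
{\bf The chain -- }
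A state is a pair $(j,w)$ formed of a generation and a label. We have $w=1$ if $j<j_1$, and $w\in\{1,\dots,q_i\}$ if $j_i\le j<j_{i+1}$. At each step the generation increases by one. When it reaches $j_i$, the label is resampled uniformly from $\{1,\dots,q_i\}$; otherwise the label is kept. The urn starts from a unit mass at $(0,1)$.

The state $(j,w)$ is \emph{bad} if $j\in I_{i,A}$ and $w\in A$ for some pair $(i,A)$. Let $\BB$ be the set of bad states. We place $(j,w)$ at $\pm(j+1+1/(w+1))\in\R$, with the minus sign exactly when it is bad. This map is injective, and its image is closed and discrete.

Suppose that $j\in I_{i,A}$. Given the past up to any generation smaller than $j_i$, the state of generation $j$ is bad with probability at most $m_i/q_i$, which tends to $0$. Generations outside these intervals contain no bad state. A state of generation $j$ that is not bad lies at $j+O(1)$. Hence Hyp~\ref{h:reg}--\ref{h:erg} hold with $a(j)=\sqrt{j+1}$, $b(j)=j$ and $\gamma=\delta_0$, which gives $\nu=\mathcal N(0,1)$. Since $\ell(j)\le\ell(s_i)<j_i$ for $j\in I_{i,A}$, the urn is also $\ell$-ergodic.

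\medskip
{\bf Failure of tightness -- }
Let $\mathcal A_i$ be the set of labels of the colours of generation $j_i$ among $C_1,\dots,C_{m_i}$, so that $|\mathcal A_i|\le m_i$. The time $n_i=\lceil\exp(k_{i,\mathcal A_i})\rceil$ is $\FF_{m_i}$-measurable and exceeds $m_i$.

If $D_{m_i}>j_i$, then $W_{j_i}$ is one of the first $m_i$ draws, so its label belongs to $\mathcal A_i$. If in addition $D_{n_i}\in I_{i,\mathcal A_i}$, then $Y_{n_i}$ is bad. Therefore
\[\E[\mu_{n_i}(\BB)\mid\FF_{m_i}]\ge\P(D_{m_i}>j_i\mid\FF_{m_i})-\P(D_{n_i}\notin I_{i,\mathcal A_i}\mid\FF_{m_i}).\]
The first term on the right tends a.s.\ to $\P(\Lambda>u)$, by Lemma~\ref{l:depth}. The second tends a.s.\ to $0$, by Lemma~\ref{l:coupling}$(iii)$ and Hunt's lemma.

Since the urn is balanced, the kernels $P_{j,n}$ are deterministic. The first equality in~\eqref{eq:abel} then shows that $\mu_{n_i}(\BB)$ has conditional variance at most $c/m_i$ given $\FF_{m_i}$. These bounds are summable, so $\mu_{n_i}(\BB)-\E[\mu_{n_i}(\BB)\mid\FF_{m_i}]\to0$ a.s. Thus
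\[\limsup_n\mu_n(\BB)\ge\P(\Lambda>u)>0\quad\text{a.s.}\]
After rescaling, all bad colours lie below $-k/\sqrt{k+1}$. Hence $(\hM_n)$ is almost surely not tight.\qed

\end{document}
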